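# A Short Proof That Staging Is Exact in Sequential Dynamic Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic program with several controls per period can be solved one block of controls at a time. Lujan (2026) proves that doing so is exact when the transition, the utility and the constraints share a chain of intermediate states. I derive his theorem from one identity: the best payoff still attainable after some of the period's decisions equals the utility already collected plus the value of the next stage. The induction that proves the identity also shows that every stage problem has a solution and identifies the optimal plans. It needs neither Berge's theorem at the stages nor continuity of any stage object. Two short lemmas then give his necessity, minimal-state and assembly theorems. Once continuity of the stages is dropped, every ordering has a smallest exact chain of states on feasible plans.

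**Keywords:** dynamic programming, sequential decomposition, principle of optimality, intermediate states, sufficient statistics

## 1 Introduction

Suppose a household has fixed its hours for the period and has yet to choose consumption. The best it can still do can be computed in two ways. One is to search over all feasible plans with those hours. The other is to subtract the disutility of the hours from the value of a consumption problem posed on cash-on-hand. Lujan (2026) develops the second method for general dynamic programs. His main result, the Equivalence Theorem, says that solving a period in stages gives the same value and the same optimal plans as solving it at once. I prove it by checking that the two computations agree.

The existing proof passes over the stages three times. Berge's maximum theorem, applied backward, shows that the stage maxima exist. An induction identifies each stage value with a maximum over sequences of stage choices. A telescoping sum of slacks then characterizes the optimal plans. The textbook verification argument (for example, Hernández-Lerma and Lasserre, 1996) would let the third pass do the work of the second. But it must still be supplied with stage maximizers, so it keeps the first pass and the continuity assumptions behind it.

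The proof here makes one pass, starting from the joint problem. Among the feasible plans that extend a given history there is a best one, because those plans form a compact set. Its next decision solves the next stage problem, so stage maximizers need no separate existence argument. A decision solves its stage problem exactly when it leaves the best attainable payoff unchanged, so optimal plans need no sum of slacks. The theorem then holds with no topology on the intermediate states.

I also prove the three companion theorems. For necessity, an intersection of nested compact sets replaces the localization and convergence of penalized maximizers. For assembly, one fact about quotient maps replaces separate arguments for continuity, upper hemicontinuity and lower hemicontinuity. The proof of the minimal-state theorem is essentially Lujan's and is included for completeness. I do not revisit his results on discovery, the choice of order, or complexity.

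The theorem is elementary, and the gain comes from arranging classical ideas more economically. The recursion for the best attainable payoff is Bellman's (1957) principle of optimality. Bertsekas and Tsitsiklis (1996, Section 6.1.4) and Bertsekas (2019) unfold a vector of controls into stages that carry the whole history. The closest antecedent of my proof is Carpentier et al. (2018), who write a Bellman equation on histories and then reduce it to states, in a stochastic setting with infima. My identity is a deterministic, additive instance of that route. I use it to obtain the existence of stage solutions and the full set of optimal plans as well.

The companion results have older sources too. That steep quadratic penalties recover a function is a standard property of Moreau envelopes (Rockafellar and Wets, 1998, Chapter 1). Identifying histories with the same future is due to Nerode (1958), and Karp and Held (1967) brought automata into dynamic programming. Haskell (2026) builds minimal states as compact quotients of histories for recursive preferences. Measuring utility relative to the best completion is the weight pushing of Mohri (1997).

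Section 2 states the equivalence and necessity theorems, and Section 3 treats minimal states. Section 4 gives a household that only the continuity-free theorem stages on its smallest state, and Section 5 concludes. The two lemmas are proved where they appear, and the theorems in the Appendix.

## 2 Staging and the Best Attainable Payoff

Consider a household with wealth $b$ and wage $\theta$ that works $n$ hours at disutility $\varphi(n)$ and then consumes. Let $B(b,\theta,n)$ be its best lifetime payoff given those hours, and $v_2$ the value of the consumption stage. Then
$$B(b,\theta,n)=-\varphi(n)+v_2(b+\theta n).$$
The left side belongs to the joint problem and the right side to the staged one. This section establishes the same identity after every stage of every staged problem.

### 2.1 The Joint Problem

In state $x$ the agent picks a plan $A=(a_1,\dots,a_J)\in\Gamma(x)$ and receives utility $U(x,A)$. The plan leaves the post-decision state $F(x,A)$, and next period's state is drawn from $G(F(x,A))$. The discount factor is $\beta\in(0,1)$.

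**Assumption 2.1 (Regularity).** The state space $\mathcal X$ is a nonempty compact metric space. The control space $\mathcal A=\mathcal A_1\times\dots\times\mathcal A_J$ is a product of nonempty compact subsets of Euclidean spaces, finite sets included. The maps $U$ and $F$ are continuous on $\mathcal X\times\mathcal A$, and $F$ has image $\mathcal Y$ in a Euclidean space. The transition function $G$ from $\mathcal Y$ to $\mathcal X$ has the Feller property. The correspondence $\Gamma$ is continuous, with nonempty compact values.

Lujan's regularity assumption implies this one, which I maintain throughout. Under it, the maximal expected discounted utility $V$ is the unique continuous solution of
$$V(x)=\max_{A\in\Gamma(x)}Q(x,A),\qquad Q:=U+W\circ F,\qquad W(y):=\beta\int V\,dG(y), \tag{1}$$
and $W$ is continuous (Bertsekas and Shreve, 1978, Chapter 9; Stokey, Lucas and Prescott, 1989). This standard result involves no stages. It is the premise of the Equivalence Theorem in both papers.

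**Definition 2.1 (Viable History).** For $1\le j\le J+1$, a *history at cut $j$* is a point $e=(x,a_1,\dots,a_{j-1})$ of $\mathcal E_j=\mathcal X\times\mathcal A_1\times\dots\times\mathcal A_{j-1}$. A *completion* is a point $l$ of $\mathcal L_j=\mathcal A_j\times\dots\times\mathcal A_J$, and is the empty list when $j=J+1$. Write $C(e)$ for the set of completions with $(a_1,\dots,a_{j-1},l)\in\Gamma(x)$. The history is *viable* if $C(e)$ is nonempty.

Each $C(e)$ is compact, being a section of $\Gamma(x)$. Every state $x$ is viable, and so is every initial segment of a viable history. At cut $J+1$ the viable histories are the pairs $(x,A)$ with $A\in\Gamma(x)$.

### 2.2 The Staged Problem

**Definition 2.2 (Staging).** A *staging* consists of stage transitions $f_j$, real-valued stage utilities $u_j$ and stage sets $\gamma_j$, for $j=1,\dots,J$. They give each viable history a *state* $y(e)$ and a *sunk utility* $s(e)$ through
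$$y(x)=x,\quad s(x)=0,\qquad y(e,a)=f_j(y(e),a),\quad s(e,a)=s(e)+u_j(y(e),a),$$
where $e$ is at cut $j$. Three conditions must hold:

- **(S1)** $y(x,A)=F(x,A)$ whenever $A\in\Gamma(x)$.
- **(S2)** $s(x,A)=U(x,A)$ whenever $A\in\Gamma(x)$.
- **(S3)** For viable $e$ at cut $j\le J$, the history $(e,a)$ is viable if and only if $a\in\gamma_j(y(e))$.

The states may lie in arbitrary sets. A state is *reachable* at cut $j$ if it belongs to a viable history there.

The three conditions are Lujan's. His *decomposition on feasible plans* is a staging with further regularity. The state spaces are compact metric, the $f_j$ and $u_j$ are continuous and defined along all histories, and the $\gamma_j$ are continuous and compact-valued on reachable states. His *sequential decomposition* also imposes (S1) and (S2) at infeasible plans. A theorem about stagings therefore covers both.

**Definition 2.3 (Stage Values).** Set $v_{J+1}=W$ and, at each state $y$ reachable at cut $j\le J$,
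$$v_j(y)=\max_{a\in\gamma_j(y)}\bigl\{u_j(y,a)+v_{j+1}(f_j(y,a))\bigr\}. \tag{2}$$

That these maxima exist is part of the theorem.

### 2.3 The Equivalence Theorem

**Theorem 2.1 (Equivalence; Lujan, 2026, Theorem 2.2).** *For every staging, each maximum in (2) is attained, and $v_1(x)=V(x)$ for all $x\in\mathcal X$. A plan maximizes $Q(x,\cdot)$ over $\Gamma(x)$ if and only if each of its choices $a_j$ is a maximizer in (2) at the state $y(x,a_1,\dots,a_{j-1})$. If $\Gamma(x)$ is convex and $Q(x,\cdot)$ is strictly concave on it, there is only one such plan.*

The proof, in the Appendix, compares (2) with the *best attainable payoff* $B(e)=\max_{l\in C(e)}Q(e,l)$. It shows that at every viable history at cut $j$,
$$B(e)=s(e)+v_j(y(e)). \tag{3}$$
Beyond (1) and (S1)–(S3), it uses only that $Q$ attains a maximum on each nonempty $C(e)$. It therefore applies unchanged to an upper semicontinuous $W$, as arises under eligibility thresholds, and to each period of a finite-horizon problem.

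### 2.4 Necessity: Penalties Reveal the Transition

Lujan tests a proposed state by penalizing later decisions for their distance from a target. The first lemma says what such tests reveal.

**Lemma 2.1 (Penalties).** *Let $C$ be a nonempty compact subset of $\mathcal L_j$, and let $\psi:C\to\mathbb R$ be continuous. For $t\in\mathcal L_j$ and $c\in\mathbb R$,*
$$\max_{l\in C}\{\psi(l)-M\|l-t\|^2\}\ge c\ \text{ for all }M>0\quad\iff\quad t\in C\ \text{ and }\ \psi(t)\ge c.$$
*Hence these maxima, over all $M$ and $t$, determine both $C$ and $\psi$.*

*Proof.* For the implication from right to left, take $l=t$. For the converse, the sets $\{l\in C:\psi(l)-M\|l-t\|^2\ge c\}$ are nonempty, compact and decreasing in $M$, so they share a point. That point is $t$, since at any other point the penalty is unbounded in $M$. ∎

The second lemma passes continuity from histories to states. It is the usual property of quotient maps (Munkres, 2000, Section 22), applied to correspondences as well as functions.

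**Lemma 2.2 (Descent).** *Let $q$ be a continuous map from a compact space $K$ onto a Hausdorff space $Z$. Let $\phi$ be a function or correspondence on $K$ that is constant on the level sets of $q$, so that $\phi=\tilde\phi\circ q$ for a unique $\tilde\phi$. If $\phi$ is continuous, so is $\tilde\phi$.*

*Proof.* Continuity of a function says that $\{\phi\in O\}$ is open for every open $O$. Continuity of a correspondence says the same of $\{\phi\subseteq O\}$ and $\{\phi\cap O\ne\varnothing\}$. Each of these sets is $q^{-1}(N)$, where $N$ is the corresponding set for $\tilde\phi$. If $q^{-1}(N)$ is open, then $Z\setminus N=q(K\setminus q^{-1}(N))$ is compact and hence closed. ∎

Let $\mathcal W$ be a family of continuous real functions on $\mathcal Y$ that *separates points*: any two distinct points receive different values from some $w\in\mathcal W$.

**Theorem 2.2 (Necessity; Lujan, 2026, Theorem 2.3).** *Fix a cut $j\le J$ and a continuous map $g$ from $\mathcal E_j$ to a metric space $Z$. The following are equivalent.*

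1. *$F(e,l)=\tilde F(g(e),l)$ for a continuous $\tilde F$ on $g(\mathcal E_j)\times\mathcal L_j$.*
2. *For all $M>0$, $t\in\mathcal L_j$ and $w\in\mathcal W$, the value $\max_{l\in\mathcal L_j}\{w(F(e,l))-M\|l-t\|^2\}$ is a function of $g(e)$.*
3. *For all bounded continuous $u$ on $Z\times\mathcal L_j$ and $w$ on $\mathcal Y$, the value $\max_{l\in\mathcal L_j}\{u(g(e),l)+w(F(e,l))\}$ is a function of $g(e)$.*

## 3 Minimal States and Their Assembly

The *outcome profile* of a history at cut $j$ is the function $\Phi(e)=F(e,\cdot)$ on $\mathcal L_j$. Profiles carry the supremum metric. A map $g$ on $\mathcal E_j$ is *sufficient* if $g(e)=g(e')$ implies $\Phi(e)=\Phi(e')$. It is *minimal* if it is sufficient and is a function of every sufficient map.

**Theorem 3.1 (Minimal State; Lujan, 2026, Theorem 3.1).**

1. *The map $\Phi$ is continuous with compact image, and $F(e,l)=\tilde F(\Phi(e),l)$ for a continuous $\tilde F$.*
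2. *For every sufficient $g$ there is exactly one map $\tilde\Phi$ on $g(\mathcal E_j)$ with $\Phi=\tilde\Phi\circ g$. Thus $\Phi$ is minimal.*
3. *Any two minimal maps differ by a bijection of their images. It is a homeomorphism if both maps are continuous with values in Hausdorff spaces.*

To bring in utility and constraints, write $\Gamma(x)=\{A:\zeta_k(x,A)\ge0\text{ for all }k\}$ and fix a reference plan $(a_1^0,\dots,a_J^0)\in\mathcal A$. For $e$ at cut $j$ put $U^0(e)=U(e,a_j^0,\dots,a_J^0)$, so that $U^0=U$ at cut $J+1$. The *stacked profile* of $e$ is the function of $l\in\mathcal L_j$ that lists $F(e,l)$, $U(e,l)-U^0(e)$, and each $\zeta_k(e,l)$ that involves a control in $l$. Lujan omits constraints whose profiles are determined by that of $F$, which leaves the level sets unchanged. Finally, let
$$D(e)=\{a\in\mathcal A_j:(e,a)\text{ is viable}\},$$
the projection of $C(e)$ on $\mathcal A_j$.

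**Theorem 3.2 (Assembly; Lujan, 2026, Theorem 4.1).** *For $2\le j\le J$, let $g_j$ be a continuous map from $\mathcal E_j$ to a metric space, with the same level sets as the stacked profile. Let $g_1$ be the identity and $g_{J+1}=F$. Suppose $C$ is lower hemicontinuous on the viable histories at each cut. Then the states $g_j(e)$, the stage sets $D(e)$, and the stage utilities $U^0(e,a)-U^0(e)$, with $U^0(x,a)$ at the first stage, form a sequential decomposition.*

Because Theorem 2.1 needs no continuity, exact staging needs none of these hypotheses. For viable $e$ put $\bar U(e)=\max_{l\in C(e)}U(e,l)$. Define the *feasible profile* $\Psi(e)$ as the function
$$l\mapsto\bigl(F(e,l),\,U(e,l)-\bar U(e)\bigr)\quad\text{with domain } C(e).$$
Two histories share a feasible profile exactly when they have the same feasible completions and, on those completions, the same outcomes and a constant utility gap.

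**Theorem 3.3 (The Smallest Staging).**

1. *There is a staging whose state at each cut $2,\dots,J$ is $\Psi(e)$.*
2. *In every staging, $\Psi(e)$ is a function of $y(e)$.*
3. *Let $g$ be any map on the viable histories at a cut $j\le J$. Then $\Psi$ is a function of $g$ if and only if there is a real function $\kappa$ such that*
$$\max_{l\in C(e)}\bigl\{U(e,l)+w(F(e,l))-M\|l-t\|^2\bigr\}-\kappa(e)$$
*is a function of $g(e)$ for all $M>0$, $t\in\mathcal L_j$ and $w\in\mathcal W\cup\{0\}$.*

Parts 2 and 3 are the statements on feasible plans in Lujan's Corollary 3.1, the former extended to all stagings. Part 1 adds that his lower bound is attained.

## 4 A Household Model with Work and Study

A household with wage $x\in[0,1]$ chooses hours $n\in[0,1]$ and then study $k\in[0,1]$. It cannot do both, so $nk=0$. Utility is $\log(1+xn)-n^2-k^2$, and next period's wage is $F=k$. The feasible set is compact and does not depend on $x$, so Assumption 2.1 holds.

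After hours are chosen, $C(x,n)$ is $[0,1]$ if $n=0$ and $\{0\}$ otherwise. It is not lower hemicontinuous. Since (S3) requires $\gamma_2(y(x,n))=C(x,n)$, no decomposition with continuous stage objects exists in this order, even one that carries the whole history. The closed-graph variant in Lujan's Supplemental Appendix admits the constraint but keeps $f_1$ continuous. Its state must then take infinitely many values, because $n\mapsto y(x,n)$ is continuous and nonconstant on an interval.

A staging needs only two values. Let $z=1$ if $n=0$ and $z=0$ otherwise, and take
$$\gamma_1=[0,1],\quad f_1=z,\quad u_1=\log(1+xn)-n^2,\qquad \gamma_2(z)=[0,z],\quad f_2=k,\quad u_2=-k^2.$$
Conditions (S1)–(S3) hold, so Theorem 2.1 shows that this staging is exact. By part 2 of Theorem 3.3, no staging in this order carries less.

## 5 Conclusion

Staging is exact because each stage value is the best payoff of the joint problem, net of sunk utility. The stage problems inherit their solutions from the joint problem, and so need no regularity of their own. Continuity of the stage objects still matters for computation, since it makes the stage values continuous. The household of Section 4 shows that it can also force a larger state. I leave open which primitives give the smallest staging continuous stage objects.

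## Appendix: Proofs of the Main Results

**Proof of the Equivalence Theorem.** For viable $e$, the maximum $B(e)=\max_{l\in C(e)}Q(e,l)$ exists because $Q$ is continuous and $C(e)$ is compact. Let $e$ be viable at cut $j\le J$, with state $y$. Sort its feasible completions by their first choice $a$, which by (S3) ranges over $\gamma_j(y)$. This gives
$$B(e)=\max_{a\in\gamma_j(y)}B(e,a), \tag{4}$$
with the maximum attained at the first choice of a best completion.

We show by backward induction that $v_j$ is well defined and satisfies (3). At cut $J+1$, (3) follows from (S1) and (S2). If it holds at cut $j+1$, then for every $a\in\gamma_j(y)$,
$$u_j(y,a)+v_{j+1}(f_j(y,a))=B(e,a)-s(e).$$
By (4), the left side attains its maximum, which is $B(e)-s(e)$, and it does so exactly at the choices with $B(e,a)=B(e)$. Every reachable state belongs to some viable $e$, so the induction is complete.

At cut 1, (3) and (1) give $v_1(x)=B(x)=V(x)$. Along any feasible plan, (4) gives
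$$V(x)=B(x)\ge B(x,a_1)\ge\dots\ge B(x,a_1,\dots,a_J)=Q(x,A).$$
The plan is optimal exactly when every inequality is an equality, that is, when every choice is a maximizer in (2). Conversely, any plan made of such maximizers is feasible by (S3), so the chain applies to it. Under the last hypothesis, the midpoint of two distinct optimal plans would be feasible and strictly better. ∎

**Proof of the Necessity Theorem.** Statement 1 implies statement 3 by substitution, and statement 2 is a special case of statement 3. Assume statement 2 and let $g(e)=g(e')$. Lemma 2.1, with $C=\mathcal L_j$, gives $w(F(e,\cdot))=w(F(e',\cdot))$ for every $w\in\mathcal W$. Since $\mathcal W$ separates points, $F(e,\cdot)=F(e',\cdot)$. Lemma 2.2, with $q(e,l)=(g(e),l)$, gives statement 1. ∎

**Proof of the Minimal-State Theorem.** *Part 1.* The map $F$ is uniformly continuous on the compact set $\mathcal E_j\times\mathcal L_j$, so $\Phi$ is continuous and its image is compact. Lemma 2.2, with $q(e,l)=(\Phi(e),l)$, gives $\tilde F$.

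*Part 2.* Sufficiency says that $\tilde\Phi(g(e)):=\Phi(e)$ is well defined, and this formula is forced.

*Part 3.* Two minimal maps are functions of each other, so they have the same level sets. This gives the bijection. Lemma 2.2, applied in both directions, makes it a homeomorphism under the stated conditions. ∎

**Proof of the Assembly Theorem.** Let $2\le j\le J$ and $g_j(e)=g_j(e')$. At $(e,l)$ and $(e',l)$, the transition and the listed constraint functions agree for every $l$, and the utility gap is the constant $U^0(e)-U^0(e')$. These facts persist when the first choice in $l$ is fixed at $a$. Hence
$$g_{j+1}(e,a)=g_{j+1}(e',a),\qquad U^0(e,a)-U^0(e)=U^0(e',a)-U^0(e').$$
If $e$ and $e'$ are viable, the unlisted constraints hold at both, so $C(e)=C(e')$ and $D(e)=D(e')$. Thus the next state, the stage utility and the stage set depend on $e$ only through $g_j(e)$. At $j=1$ this is automatic.

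The next state and the stage utility are continuous in $(e,a)$. The graph of $\Gamma$ is compact, so the viable histories form a compact set on which $C$ is upper hemicontinuous. With the hypothesis, $C$ is continuous there, and so is its compact-valued projection $D$. Apply Lemma 2.2 with $q(e,a)=(g_j(e),a)$ to obtain continuous $f_j$ and $u_j$, and with $q=g_j$ on the viable histories to obtain a continuous $\gamma_j$. The state spaces $g_j(\mathcal E_j)$ are compact, so the $u_j$ are bounded. Condition (S3) holds by the definition of $D$. At every plan, feasible or not, (S1) holds because $g_{J+1}=F$, and (S2) holds because the stage utilities telescope to $U$. ∎

**Proof of Theorem 3.3.** *Part 1.* Let $\Psi(e)=\Psi(e')$ at a cut $2\le j\le J$. Then $D(e)=D(e')$. For $a$ in this set, $(e,a)$ and $(e',a)$ have the same feasible completions, the same outcomes on them, and the utility gap $\bar U(e)-\bar U(e')$ on them. Maximizing utility over those completions gives
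$$\bar U(e,a)-\bar U(e)=\bar U(e',a)-\bar U(e'),$$
and $\Psi(e,a)=\Psi(e',a)$. So the following depend only on $\Psi(e)$ and $a$: the stage set $D(e)$, the stage utility $\bar U(e,a)-\bar U(e)$, and the next state $\Psi(e,a)$, which we replace by $F(e,a)$ when $j=J$. At the first stage use the entering state $x$, the utility $\bar U(x,a)$, and the same stage set and next state. Conditions (S1) and (S3) hold by construction. Sunk utility after any stage is $\bar U$, which equals $U$ at a feasible plan, so (S2) holds.

*Part 2.* Run the stage maps forward from $y(e)$. By (S3) they determine $C(e)$. On that set they determine $F(e,\cdot)$ by (S1) and $U(e,\cdot)-s(e)$ by (S2). Subtracting from the last function its maximum gives $U(e,\cdot)-\bar U(e)$.

*Part 3.* If $\Psi$ is a function of $g$, take $\kappa=\bar U$. Conversely, let $g(e)=g(e')$. By Lemma 2.1, $C(e)=C(e')$, and on this set
$$U(e,\cdot)+w(F(e,\cdot))-\kappa(e)=U(e',\cdot)+w(F(e',\cdot))-\kappa(e')$$
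for every $w\in\mathcal W\cup\{0\}$. The case $w=0$ shows that the utility gap is constant. Subtracting that case from the others and using point separation shows that the outcomes agree. Hence $\Psi(e)=\Psi(e')$. ∎
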